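\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iX}{\mathcal X}
\newcommand{\iY}{\mathcal Y}
\newcommand{\iM}{\mathcal M}
\newcommand{\iP}{\mathcal P}
\newcommand{\CD}{C_{\mathbf D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\re}{Re}

\title{On the Delay Distributions That Reduce the Capacity\\ of Discrete Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity region of an asynchronous multiple access channel lies between the union of the usual pentagons and the convex hull of that union. We characterize the delay distributions that cause no loss on any channel, for any number of senders. For two senders we also characterize those that reduce the region to the union on every channel. Both conditions concern the Fourier coefficients of the delays, and they place the transition at about $\log n$ possible delays for blocklength $n$. We also give a single letter solution for arbitrarily correlated sources, under total asynchronism and under mild but unbounded asynchronism: in both cases separate source and channel coding is optimal.
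\end{abstract}

\section{Introduction}

Suppose that two senders share a discrete memoryless multiple access channel (MAC) $W(y|x_1,x_2)$ and start their codewords at the same instant. For independent inputs $X_1,X_2$, every rate pair in the pentagon
\begin{equation}\label{pentagon}
R_1\le I(X_1\wedge Y|X_2),\qquad R_2\le I(X_2\wedge Y|X_1),\qquad R_1+R_2\le I(X_1,X_2\wedge Y)
\end{equation}
is achievable. Ahlswede \cite{Ahl} and Liao \cite{Liao} proved that the capacity region is the convex hull of the union $C$ of these pentagons. The convex hull comes from time sharing, for which the senders must change their input distributions together.

In the asynchronous MAC (AMAC) the codewords are shifted by delays unknown to the senders. Cover, McEliece and Posner \cite{CMP} showed that delays of size $o(n)$ cause no loss. At the other extreme, Poltyrev \cite{Pol} and Hui and Humblet \cite{HH} found that arbitrary delays leave only $C$; see \cite{MM} for the collision channel and \cite{GRUW,EK} for later proofs. Farkas and K\'oi \cite{FK} formulated the problem for a general delay distribution and proved a general converse. They obtained regions strictly between the two extremes for even delays and for partly synchronized senders, see also \cite{FK2}.

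These results treat one family of distributions at a time. They do not say which property of the delays is responsible for the loss. The present paper answers this question.

\begin{itemize}
\item There is no loss on any channel if and only if the relative delays have unboundedly many Fourier coefficients of modulus close to $1$, in the sense of Theorem \ref{noloss}. One rate vector of one binary output channel serves as a universal test.
\item For two senders, the region is $C$ on every channel if and only if the delay distribution can be reweighted so that all its nontrivial Fourier coefficients are small (Theorem \ref{total}).
\item If each sender has $o(\log n)$ possible delays, nothing is lost, wherever these delays lie. If each has a random set of many more than $\log n$ possible delays, only $C$ remains (Corollary \ref{logn}).
\end{itemize}

Asynchronism also affects correlated sources. For synchronous senders, Cover, El Gamal and Salehi \cite{CES} showed that separate source and channel coding is suboptimal, and no single letter solution is known. Saffar, Badiei Khuzani and Mitran \cite{SBM} proved that separation becomes optimal for Gaussian channels with suitably growing time offsets. For discrete channels with an asynchronous cognitive sender, bounds and multi-letter expressions appear in \cite{YSL}. Theorem \ref{sep} proves separation for every discrete memoryless MAC and any number of senders, in both classical models of asynchronism.

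Several tools come from other areas. Almost invariant sets are studied by Schmidt \cite{Sch}, and their construction from Gaussian fields is due to Connes and Weiss \cite{CW}. The duality in Section 5 resembles that for van der Corput sets \cite{KMF}. The estimates in Section 6 are of the kind used by Alon and Roichman \cite{AR} for Cayley graphs. Removing dependence by revealing a few random symbols is related to \cite{KT,Mon}.

Section 2 describes the model. Section 3 gives a coding theorem for arbitrary delays, on which Sections 4 to 6 rest. Section 7 treats correlated sources.

\section{Model of coding for the AMAC}

We use the model of \cite{FK}. Logarithms are natural, $[K]=\{1,\dots,K\}$ and $R(S)=\sum_{k\in S}R_k$. The average over $t\in\Z_n$ is written $\E_t$, and norms of functions on $\Z_n$ refer to this average. We put $e_\xi(t)=\exp(2\pi i\xi t/n)$ and $\hat f(\xi)=\E_tf(t)\overline{e_\xi(t)}$ for $\xi\in\Z_n$.

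The channel $W$ has $K\ge2$ finite input alphabets $\iX_k$ and a finite output alphabet $\iY$.

\begin{Def}
Sender $k$ has one codebook of blocklength $n$ and independent uniform messages $M_{k,j}$, $j\in\Z$. The codeword of $M_{k,j}$ forms the symbols $X_{k,jn},\dots,X_{k,jn+n-1}$. The delay vector $D=(D_1,\dots,D_K)$ is independent of the messages and has a known distribution $\mu_n$ on $\{0,\dots,n-1\}^K$. The output $Y_t$ is produced by $W$ from the inputs $X_{k,t+D_k}$, $k\in[K]$. The sequence $\mathbf D=(\mu_n)$ is the \emph{delay system}.
\end{Def}

\begin{Def}
An \emph{informed infinite decoder} estimates $(M_{k,0})_{k\in[K]}$ from $D$ and all outputs. An \emph{uninformed $L$-block decoder} uses only $Y_{-Ln},\dots,Y_{Ln}$. The other blocks are decoded by the shifted rule. The error probability given $D=d$, averaged over the messages, is denoted by $P_e(d)$.
\end{Def}

The \emph{average error} is $\E P_e(D)$. The \emph{maximal error} is the largest $P_e(d)$ on the support of $\mu_n$. To treat both at once, let
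\[
\iM_n=\begin{cases}\{\mu_n\}&\text{for average error,}\\ \{\text{all distributions on the support of }\mu_n\}&\text{for maximal error.}\end{cases}
\]
In either case the error equals $\max_{\nu\in\iM_n}\E_\nu P_e(D)$.

\begin{Def}
A rate vector $R$ is achievable if for every $\delta>0$ there are codes of arbitrarily large blocklength, with rates at least $R_k-\delta$ and error at most $\delta$. The window size $L$ may depend on $\delta$ but not on $n$. The set of achievable vectors is the capacity region $\CD(W)$.
\end{Def}

All results below hold for both error criteria and both decoders.

For a distribution $P$ of the $K$ inputs, put $I_S(P)=I(X_S\wedge Y|X_{S^c})$. This is continuous and concave in $P$. For a product distribution it is submodular in $S$. Let $C(W)$ be the set of $R\ge0$ with $R(S)\le I_S(P)$ for all $S$, for some product $P$. Its convex hull $\conv C(W)$ is described in the same way by the bounds $\sum_j\lambda_jI_S(P_j)$, where the $P_j$ are product distributions and the $\lambda_j$ are probability weights. Both sets are closed. These facts are standard \cite{EK}.

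The following channels will serve as tests.

\begin{Exa}\label{testch}
In the channel $W_q$, sender $k$ chooses a mode $A_k\in\{1,2\}$ and a packet in $[q]$. If all $K$ modes equal $j$, the output is the packet of sender $j$. Otherwise the output is uniform on $[q]$. Let $\pi_j$ be the probability that all modes equal $j$. Every product input satisfies
\begin{equation}\label{testup}
I_{[K]}\le(\pi_1+\pi_2)\log q,\qquad I_{\{j\}}\le\pi_j\log q+H(A_j)\quad(j=1,2).
\end{equation}
If the packets are uniform and independent of the modes, then
\begin{equation}\label{testlow}
I_S\ge\sum_{j\in S\cap\{1,2\}}\pi_j\log q .
\end{equation}
The first bound follows from $H(Y|X_{[K]})=(1-\pi_1-\pi_2)\log q$. The other two follow from the chain rule, taking the modes first.
\end{Exa}

\section{A general coding theorem}

\begin{Def}
A \emph{profile} $p$ assigns a distribution $p_{k,t}$ on $\iX_k$ to each $k\in[K]$ and $t\in\Z_n$. For a delay vector $d$, put
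\[
I_S(p,d)=\E_t\,I_S(p_{1,t+d_1}\times\dots\times p_{K,t+d_K}),\qquad
\Gamma(R,p,d)=\max_{S\subseteq[K]}\big(R(S)-I_S(p,d)\big).
\]
The \emph{deficit} $\Gamma$ is nonnegative, since $S=\emptyset$ is allowed.
\end{Def}

\begin{Thm}\label{coding}
For every channel and delay system, a vector $R\ge0$ belongs to $\CD(W)$ if and only if
\[
\liminf_{n\to\infty}\ \min_p\ \max_{\nu\in\iM_n}\E_\nu\Gamma(R,p,D)=0 .
\]
In particular, $C(W)\subseteq\CD(W)\subseteq\conv C(W)$.
\end{Thm}

\begin{Rem}
The converse is that of \cite{FK}, applied to each delay separately instead of being averaged over the delays. The formula is not single letter. Its role is to reduce the later questions to questions about functions on $\Z_n$.
\end{Rem}

We state Fano's bound in a form that also covers correlated sources. Write $X_{S,t+D}=(X_{k,t+D_k})_{k\in S}$.

\begin{lemma}\label{fano}
Let the $M_{k,j}$ have any joint distribution, and let $V$ be a function of them and of independent randomness. Let $M_S$ consist of the $M_{k,j}$ with $k\in S$ and $1\le j\le J$, and let $M^c$ consist of all the others. Suppose that for each such $j$ the tuple $(M_{k,j})_{k\in S}$ has at most $N$ values and is decoded with error at most $\eps$. Then
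\[
H(M_S|M^c,V,D)\le J(\log2+\eps\log N)+\sum_{t=0}^{(J+1)n-1}I(X_{S,t+D}\wedge Y_t\,|\,X_{S^c,t+D},V,D).
\]
\end{lemma}

\begin{proof}
By Fano's inequality, the left side is at most $J(\log2+\eps\log N)+I(M_S\wedge\mathbf Y|M^c,V,D)$, where $\mathbf Y$ is the whole output. The inputs at times outside the summation range are determined by $M^c$ and $D$, so those outputs can be deleted. For the remaining ones use the chain rule, memorylessness, and the fact that $X_{S^c,t+D}$ is determined by $M^c$ and $D$.
\end{proof}

\begin{proof}[Proof of the converse part of Theorem \ref{coding}]
Take a code with rates $R'_k\ge R_k-\delta$. Let $p_{k,t}$ be the distribution of the $t$-th symbol of a random codeword of sender $k$. Apply Lemma \ref{fano} with $D=d$ and $V$ constant, and let $J\to\infty$. This gives
\[
(1-P_e(d))R'(S)\le I_S(p,d)+1/n .
\]
Hence $\Gamma(R,p,d)\le K\delta+P_e(d)R([K])+1/n$. Now take the expectation under any $\nu\in\iM_n$.
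\end{proof}

The achievability part is proved in the Appendix.

\section{Delays that cause no loss}

For a distribution $\nu$ of the delays and a frequency $\xi\in\Z_n$, define
\[
s_\nu(\xi)=\sum_{k=2}^K\Big(1-\big|\E_\nu e_\xi(D_k-D_1)\big|^2\Big),\qquad
N_n(\eps)=\min_{\nu\in\iM_n}\big|\{\xi:s_\nu(\xi)\le\eps\}\big| .
\]
Thus $N_n(\eps)$ counts the frequencies at which the relative phases of the senders are almost deterministic.

\begin{Thm}\label{noloss}
For any number of senders and any delay system, the following are equivalent.
\begin{enumerate}
\item[(i)] $\CD(W)=\conv C(W)$ for every channel $W$.
\item[(ii)] The vector $R^\lambda=(\lambda\log2,(1-\lambda)\log2,0,\dots,0)$ belongs to $\CD(W_2)$ for some irrational $\lambda\in(0,1)$.
\item[(iii)] $\limsup_{n\to\infty}N_n(\eps)=\infty$ for every $\eps>0$.
\end{enumerate}
If they fail, the weights $\lambda\in[0,1]$ with $R^\lambda\in\CD(W_2)$ form a finite set of rational numbers.
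\end{Thm}

\begin{Rem}
Delays bounded by $b_n=o(n)$ satisfy (iii), because each fixed $\xi$ is eventually counted. This is the result of \cite{CMP}. For the even delays of \cite{FK}, the weights $0,\frac12,1$ are available. The last assertion shows that such a finite set of rational weights is the only alternative to unrestricted time sharing.
\end{Rem}

Let $D,D'$ be independent with distribution $\nu$, and put $Z_k=(D_k-D_1)-(D'_k-D'_1)$. By Parseval's identity, every $f:\Z_n\to\mathbb C$ satisfies
\begin{equation}\label{parseval}
\sum_{k=2}^K\E\,\|f(\cdot+Z_k)-f\|_2^2=2\sum_\xi|\hat f(\xi)|^2s_\nu(\xi).
\end{equation}

\begin{proof}[Proof that (i) implies (ii), that (ii) implies (iii), and of the last assertion]
The vectors $R^0$ and $R^1$ lie in $C(W_2)$, so (i) implies (ii). It remains to show the following. If $N_n(\eps)\le m$ for all large $n$ and $R^\lambda\in\CD(W_2)$, then $\lambda$ is a rational number with denominator at most $m$.

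Theorem \ref{coding} gives profiles along a subsequence of blocklengths whose mean deficit tends to $0$, uniformly in $\nu\in\iM_n$. Let $f_k(t)$ be the probability of mode $1$ under $p_{k,t}$. By the first bound in \eqref{testup}, the probability that the modes disagree, averaged over $t$ and $D$, tends to $0$.

Two independent modes with probabilities $a$ and $b$ disagree with probability
\[
a(1-b)+b(1-a)\ge\max\{|a-b|,\min(a,1-a)\}.
\]
So for $F_n=\{t:f_1(t)>1/2\}$ and every $k$,
\begin{equation}\label{aligned}
\max_{\nu\in\iM_n}\E_\nu\big\|f_k-1_{F_n}(\cdot+D_1-D_k)\big\|_1\to0 .
\end{equation}
In particular, the average entropies of the modes tend to $0$. The second bound in \eqref{testup}, used for $j=1$ and $j=2$, now gives $|F_n|/n\to\lambda$.

Fix a nonprincipal ultrafilter on the subsequence and take all limits along it. Call a sequence of sets $B_n\subseteq\Z_n$ \emph{stable} if the left side of \eqref{parseval} with $f=1_{B_n}$ tends to $0$ uniformly in $\nu\in\iM_n$. Its \emph{measure} is $\lim|B_n|/n$. Applying \eqref{aligned} to $D$ and to $D'$ shows that $(F_n)$ is stable. Stability is preserved by Boolean operations and by arbitrary translations $B_n+t_n$.

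Let $(B_n)$ be stable with measure $b$, and let $\nu$ attain $N_n(\eps)$. By \eqref{parseval}, the frequencies with $s_\nu(\xi)>\eps$ contribute $o(1)$ to $\sum_\xi|\hat1_{B_n}(\xi)|^2=|B_n|/n$. Each of the at most $m$ others contributes at most $(|B_n|/n)^2$. Hence $b\le mb^2$, that is, $b=0$ or $b\ge1/m$.

The stable sequences, modulo those of measure $0$, therefore form a finite Boolean algebra with $r\le m$ atoms. Let $(B_n)$ and $(B'_n)$ be atoms. By averaging, some translate of $B_n$ meets $B'_n$ in at least $|B_n||B'_n|/n$ points. The translated sequence is again an atom, so it equals $(B_n')$ up to measure $0$. All atoms thus have measure $1/r$, and $\lambda$ is a multiple of $1/r$.
\end{proof}

For the remaining implication we need a function with prescribed spectrum whose values are spread out.

\begin{lemma}\label{gauss}
For $m=1,2,\dots$ let $\sigma_m$ be a distribution on some $\Z_{n_m}$ with $\max_\xi\sigma_m(\xi)\le1/m$. There are functions $\Phi_m$ with $|\hat\Phi_m|^2=\sigma_m$ such that, for uniform $t$, the distribution of $\re\Phi_m(t)$ tends to the normal law with mean $0$ and variance $1/2$.
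\end{lemma}

\begin{proof}
Let $\Phi_m=\sum_\xi\sqrt{\sigma_m(\xi)}\,\omega_\xi e_\xi$, where the $\omega_\xi$ are independent and uniform on the unit circle. For fixed $t,t'$, the pair $(\re\Phi_m(t),\re\Phi_m(t'))$ is a sum of independent centered vectors with coordinates bounded by $m^{-1/2}$. Its variances are $1/2$, and its covariance is $\frac12\re\sum_\xi\sigma_m(\xi)e_\xi(t-t')$.

For independent uniform $t,t'$, this covariance has mean square at most $\sum_\xi\sigma_m(\xi)^2\le1/m$. By the central limit theorem the pair tends to two independent normal variables. So for every interval, the fraction of $t$ for which $\re\Phi_m(t)$ lies in it has the required limiting mean and has variance tending to $0$. Suitable realizations of the $\omega_\xi$ prove the lemma.
\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
Choose $n_m\to\infty$ with $N_{n_m}(1/m)\ge m$, and write $n=n_m$. For each $\nu\in\iM_n$ there is a distribution $\sigma\le1/m$ with $\sum_\xi\sigma(\xi)s_\nu(\xi)\le1/m$, namely the uniform distribution on $m$ suitable frequencies. This sum is linear in $\sigma$ and concave in $\nu$. By the minimax theorem, a single $\sigma_m\le1/m$ works for all $\nu\in\iM_n$.

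Take $\Phi=\Phi_m$ from Lemma \ref{gauss}. Then \eqref{parseval} is at most $2/m$ for all $\nu\in\iM_n$. It follows that some delay vector $d'$ satisfies
\begin{equation}\label{close}
\max_{\nu\in\iM_n}\sum_{k=2}^K\E_\nu\big\|\Phi(\cdot+D_k-d'_k)-\Phi(\cdot+D_1-d'_1)\big\|_2^2\le\frac4m .
\end{equation}
For average error, take a suitable value of $D'$. For maximal error, take any $d'$ in the support and apply \eqref{parseval} to the uniform distribution on $\{d,d'\}$, for each possible $d$.

Now let $R(S)\le\sum_j\lambda_jI_S(P_j)$ for all $S$, with finitely many product distributions $P_j$. Divide the real line into intervals having probabilities $\lambda_j$ under the limiting normal law. Let $p_{k,t}$ be the $k$-th factor of $P_j$ when $\re\Phi(t-d'_k)$ lies in the $j$-th interval.

Sender $1$ uses $P_j$ for a fraction $\lambda_j+o(1)$ of the time. The normal law has no atoms. Hence by \eqref{close} the expected fraction of time at which another sender uses a different index tends to $0$, uniformly in $\nu$. The mean deficit therefore tends to $0$, and $R\in\CD(W)$ by Theorem \ref{coding}.
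\end{proof}

\begin{Exa}
Let $K=2$ and $D_2=0$, and let the possible values of $D_1$ be $0$ and the powers of $2$ below $n$. Consider maximal error and $n=2^h$. For every possible $d_1$, the sum $\sum_{i<h}|1-e_{2^i}(d_1)|^2$ is bounded by an absolute constant $c$. So for every $\nu$, all but $c/\eps$ of the frequencies $2^i$ have $s_\nu\le\eps$. There is thus no loss on any channel.

Nevertheless, every $e_\xi$ with $\xi\ne0$ takes both values $1$ and $-1$ on the possible delays. The schedule above cannot be built from a single frequency.
\end{Exa}

\section{Delays that exclude time sharing}

For $A\ge1$ let $\iM_n^A$ be the set of distributions $\nu$ with $\nu\le A\nu'$ for some $\nu'\in\iM_n$. For maximal error this set is just $\iM_n$. Define
\[
\beta_n(A)=\min_{\nu\in\iM_n^A}\ \max_{\xi\ne0}\big|\E_\nu e_\xi(D_1-D_2)\big| .
\]

\begin{Thm}\label{total}
For two senders, $\CD(W)=C(W)$ for every channel $W$ if and only if
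\begin{equation}\label{unbiased}
\lim_{A\to\infty}\limsup_{n\to\infty}\beta_n(A)=0 .
\end{equation}
For $K>2$, condition \eqref{unbiased} remains necessary. A sufficient condition is that the delays are independent and $\max_{\xi\ne0}|\E e_\xi(D_k)|\to0$ for all senders but one.
\end{Thm}

\begin{Rem}
The reweighting is essential. If $D_1-D_2$ equals $0$ with probability $1/2$ and is uniform otherwise, all its Fourier coefficients are at least $1/2$, yet \eqref{unbiased} holds.
\end{Rem}

\begin{proof}[Proof of sufficiency]
Let $R\in\CD(W)$ and take profiles from Theorem \ref{coding}. For a distribution $\nu$ of the delays, let
\[
\bar P=\E_\nu\E_t\,(p_{1,t+D_1}\times\dots\times p_{K,t+D_K}).
\]
By concavity, $R(S)\le I_S(\bar P)+\E_\nu\Gamma(R,p,D)$. For fixed $A$ and $\nu\in\iM_n^A$, the last term tends to $0$ along the subsequence. Since $C(W)$ is closed, it suffices to make $\bar P$ arbitrarily close to a product distribution.

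Let $K=2$ and let $\nu$ attain $\beta_n(A)$. With $f(t)=p_{1,t}(x_1)$ and $g(t)=p_{2,t}(x_2)$,
\[
\bar P(x_1,x_2)=\sum_\xi\hat f(\xi)\hat g(-\xi)\,\E_\nu e_\xi(D_1-D_2).
\]
By the Cauchy--Schwarz inequality, this differs from $\hat f(0)\hat g(0)$ by at most $\beta_n(A)$.

For independent delays take $\nu=\mu_n$. Then $\bar P(x)=\E_t\prod_k\E p_{k,t+D_k}(x_k)$. By Parseval's identity, all factors but one are within $o(1)$ of constants in the norm $\|\cdot\|_2$.
\end{proof}

For necessity, a bounded Fourier sum has to be turned into a correlation of bounded functions, simultaneously for all delays.

\begin{lemma}\label{round}
Let $c(u)=\re\sum_{\xi\ne0}c_\xi e_\xi(u)$ with $\sum_\xi|c_\xi|\le1$, and let $\eps>0$. There are $f,g:\Z_n\to[-1,1]$ with mean $0$ such that
\[
\E_tf(t+u)g(t)\ge\eps^3/3200\qquad\text{whenever }c(u)\ge\eps .
\]
\end{lemma}

\begin{proof}
After symmetrizing we may assume $c_{-\xi}=\overline{c_\xi}$. Choose independent random signs $\omega_\xi=\omega_{-\xi}$, one for each pair $\{\xi,-\xi\}$. Summing over the $\xi$ with $c_\xi\ne0$, put
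\[
\Phi=\sum_\xi\omega_\xi c_\xi|c_\xi|^{-1/2}e_\xi,\qquad\Psi=\sum_\xi\omega_\xi|c_\xi|^{1/2}e_\xi .
\]
These functions are real, have mean $0$, and have $\|\cdot\|_2$-norm at most $1$. For all $u$ they satisfy $\E_t\Phi(t+u)\Psi(t)=c(u)$.

For fixed $t$, each of them is a sum of independent signs with variance at most $2$, so its fourth moment is at most $12$. Fix signs with $\E_t(\Phi^4+\Psi^4)\le24$.

Let $T=20/\eps$. In both functions, replace the values exceeding $T$ in modulus by $0$ and then subtract the mean. Each function moves by at most $5/T$ in $\|\cdot\|_2$, and its norm does not grow. Every correlation therefore changes by at most $10/T=\eps/2$. The new functions are bounded by $2T$. Dividing them by $2T$ gives $f$ and $g$.
\end{proof}

\begin{proof}[Proof of necessity]
We may take $K=2$, by using channels that ignore the other senders. If \eqref{unbiased} fails, there is an $\eps>0$ such that, for every $A$, we have $\beta_n(A)>\eps$ for infinitely many $n$. Fix such $A$ and $n$.

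The set $\iM_n^A$ is convex and compact. By the minimax theorem there is a function $c$ as in Lemma \ref{round} with $\E_\nu c(D_1-D_2)>\eps$ for all $\nu\in\iM_n^A$. The event $c(D_1-D_2)\le\eps$ has probability less than $1/A$ under every member of $\iM_n$. Otherwise, conditioning on it would give a member of $\iM_n^A$ violating the last inequality.

Take $f,g$ from Lemma \ref{round} and put $\gamma=\eps^3/3200$. On the channel $W_q$, let the senders use uniform packets and choose mode $1$ with probabilities $(1+f(t))/2$ and $(1+g(t))/2$. Outside the above event, the time averages of $\pi_1$ and $\pi_2$ are both at least $(1+\gamma)/4$. By \eqref{testlow}, the rate pair
\[
R_1=R_2=\tfrac14(1+\gamma)\log q
\]
then has deficit $0$. Letting $A\to\infty$, Theorem \ref{coding} shows that this pair is in $\CD(W_q)$.

On the other hand, a single product input has $\pi_1\pi_2\le1/16$. By \eqref{testup}, every point of $C(W_q)$ has $\min(R_1,R_2)\le\frac14\log q+\log2$. For large $q$ the pair is therefore outside $C(W_q)$.
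\end{proof}

\section{Few possible delays}

\begin{Cor}\label{logn}
Let $K\ge2$, and suppose that each $D_k$ has at most $m_n$ possible values.
\begin{enumerate}
\item[(a)] If $\liminf m_n/\log n=0$, then $\CD(W)=\conv C(W)$ for every $W$.
\item[(b)] If $\liminf m_n/\log n<\infty$, then $\CD(W)\ne C(W)$ for some $W$.
\item[(c)] Let the $D_k$ be independent, each uniform on its own known list of $m_n$ points drawn independently and uniformly from $\Z_n$. The following hold for almost every choice of the lists. If $\liminf m_n/\log n>0$, then $\CD(W_2)\ne\conv C(W_2)$. If $m_n/\log n\to\infty$, then $\CD(W)=C(W)$ for every $W$.
\end{enumerate}
\end{Cor}

\begin{proof}
Write $m=m_n$.

(a) Divide the circle into $r\ge8$ equal arcs. Classify each $\xi$ by the arcs containing $e_\xi(d)$, as $d$ runs over the at most $Km$ possible values. Some class has at least $n/r^{Km}$ members. The differences $\xi$ between these members and a fixed one satisfy $|\E_\nu e_\xi(D_k-D_1)|\ge\cos(4\pi/r)$ for all $\nu$ and $k$. For fixed $r$ their number is unbounded. So Theorem \ref{noloss} applies.

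(b) Consider the $n$ with $m\le c\log n$, and put $r=\lceil\eta\log n\rceil$. For a small constant $\eta>0$ and large $n$ we have $\binom{m+r}r\le n^{1/4}$. Under any $\nu$ on the support, a sum of $r$ independent copies of $D_1-D_2$ then has at most $\sqrt n$ values. Parseval's identity gives
\[
\sum_\xi|\E_\nu e_\xi(D_1-D_2)|^{2r}\ge\sqrt n .
\]
Hence $\beta_n(A)\ge n^{-1/(2r)}\ge e^{-1/(2\eta)}$ for every $A$. So Theorem \ref{total} applies.

(c) Let $z_1,\dots,z_m$ be the values of $e_\xi$ on the list of sender $1$, and let $\bar z$ be their mean. If $s_{\mu_n}(\xi)\le\eps$, then $1-|\bar z|^2\le\eps$. In that case at least half of the $z_i$ lie within $2\sqrt{2\eps}$ of each other. If $\xi$ has order at least $r$ in $\Z_n$, this has probability at most
\[
2^m\big(\sqrt{2\eps}+1/r\big)^{m/2-1}.
\]
When $m\ge c\log n$, this is at most $n^{-3}$ for suitable constants $\eps,r$ and large $n$. At most $r^2$ frequencies have order below $r$. By the Borel--Cantelli lemma, $N_n(\eps)\le r^2$ for all large $n$. Theorem \ref{noloss} gives the first claim.

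For the second claim, Hoeffding's inequality gives $\Pr\{|\bar z|>\eps\}\le4e^{-m\eps^2/4}$ for $\xi\ne0$, and likewise for the other senders. These bounds are summable over $\xi$ and $n$. So the sufficient condition of Theorem \ref{total} holds almost surely.
\end{proof}

\section{Correlated sources}

Let $(U_1,\dots,U_K)$ be a discrete memoryless source with $H(U_k)>0$ for all $k$. The message $M_{k,j}$ is now the $j$-th block of $n$ letters of the $k$-th component. Sender $k$ maps it to $n$ channel symbols by an arbitrary encoder, the same for all $j$. The source is \emph{transmissible} if the error can be made arbitrarily small with arbitrarily large $n$.

\begin{Def}
The delay system is \emph{spread} if there are $\nu_n\in\iM_n$ such that
\[
a_n=\max_{k\ne l}\max_u\nu_n\{D_k-D_l=u\}\to0 .
\]
It is \emph{totally asynchronous} if the $D_k$ are independent and uniform on $\{0,\dots,n-1\}$.
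\end{Def}

\begin{Thm}\label{sep}
(a) Let the delay system be spread and satisfy the conditions of Theorem \ref{noloss}. If the source is transmissible, then there are weights $\lambda_j$ and product distributions $P_j$ with
\begin{equation}\label{sepcond}
H(U_S|U_{S^c})\le\sum_j\lambda_jI_S(P_j)\qquad\text{for all nonempty }S\subseteq[K].
\end{equation}
If such weights and distributions exist with all inequalities strict, then the source is transmissible by separate source and channel coding.

(b) In the totally asynchronous case the same holds with a single product distribution in \eqref{sepcond}.
\end{Thm}

\begin{Rem}
Part (a) covers independent delays uniform on $\{0,\dots,b_n\}$ whenever $b_n\to\infty$ and $b_n/n\to0$, however slowly $b_n$ grows. Such delays leave time sharing intact, but they remove all benefit of correlated channel inputs. The converse in (a) uses only that the system is spread.
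\end{Rem}

\begin{proof}[Proof of the converse part of (a)]
Take codes whose error under $\nu_n$ tends to $0$. Fix $J$ and $0<\theta<1/2$, and let $x=\max_k|\iX_k|$. Consider the index set
\[
\mathcal I=\{(k,s):k\in[K],\ 0\le s<(J+2)n\},
\]
which contains all inputs occurring in the sum of Lemma \ref{fano}. Let $B\subseteq\mathcal I$ contain each index independently with probability $b\in[\theta,2\theta]$, and put $V=(B,X_B)$. Then
\begin{equation}\label{cheap}
H(M_S|M^c,V,D)\ge JnH(U_S|U_{S^c})-2\theta|\mathcal I|\log x .
\end{equation}

We show that for a suitable $b$, simultaneous inputs are nearly independent given $V$ and $D$. For distinct $v,w\in\mathcal I$ define
\[
h_v(b)=H(X_v|B,X_{B\setminus\{v\}}),\qquad i_{vw}(b)=I(X_v\wedge X_w|B,X_{B\setminus\{v,w\}}).
\]
Differentiating in the inclusion probability of each index gives $-h_v'(b)=\sum_{w\ne v}i_{vw}(b)$.

For a set $G$ of $K-1$ indices not containing $v$, we claim that
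\begin{equation}\label{pin}
I(X_v\wedge X_G|V)\le\theta^{-K}\sum_{w\in G}i_{vw}(b).
\end{equation}
Expand the left side by the chain rule. The term of $w$ vanishes when $v$ or $w$ lies in $B$. So it is at most the value of $i_{vw}$ computed under the condition that $B$ contains the earlier elements of $G$. That event has probability at least $\theta^K$, and mutual information is nonnegative. This proves \eqref{pin}.

Two indices $(k,s)$ and $(l,s')$ with $k\ne l$ enter the channel together only if $D_k-D_l=s-s'$. This has probability at most $a_n$, and it then happens at only one time. Summing \eqref{pin} gives
\[
\sum_{t=0}^{(J+1)n-1}\sum_{k=1}^KI\big(X_{k,t+D_k}\wedge X_{[K]\setminus\{k\},t+D}\,\big|\,V,D\big)\le a_n\theta^{-K}\sum_{v\in\mathcal I}\big(-h'_v(b)\big).
\]
Since $0\le h_v\le\log x$, for some $b\in[\theta,2\theta]$ the right side is at most $a_n\theta^{-K-1}|\mathcal I|\log x=o(n)$.

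The inner sum on the left bounds the mean divergence of the conditional input distribution at time $t$, given $(V,D)$, from the product of its marginals. By Pinsker's inequality and the uniform continuity of $I_S$, we may replace these distributions by the products in Lemma \ref{fano}, at a total cost $o(n)$. With \eqref{cheap}, this yields a mixture of product distributions such that, for all $S$,
\[
JH(U_S|U_{S^c})-2\theta K(J+2)\log x\le(J+1)\sum_j\lambda_jI_S(P_j)+o(1).
\]
The vectors $(\sum_j\lambda_jI_S(P_j))_S$ form a compact set. Letting $n\to\infty$, then $\theta\to0$, then $J\to\infty$ proves \eqref{sepcond}.
\end{proof}

\begin{proof}[Proof of the converse part of (b)]
Fix $J$ and $r$, and split the $n$ positions of a codeword into $r$ nearly equal intervals. Label a source block by the types of its $K$ codewords on these intervals, rounded to multiples of $1/r$. The number of labels does not depend on $n$.

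Let $\mathcal E$ be the event that the blocks $0,\dots,J+1$ all carry the most likely label. Its probability is bounded away from $0$, and we condition on it. The error probabilities still tend to $0$, the blocks remain independent, and $D$ keeps its distribution. By the asymptotic equipartition property, the entropy of any set of components of a block changes by $o(n)$. Hence
\[
H(M_S|M^c,\mathcal E)\ge JnH(U_S|U_{S^c})-o(n).
\]

Given the source, the inputs at time $t$ are independent, because the delays are. The input of sender $k$ is then distributed as the type of $X_{k,t},\dots,X_{k,t+n-1}$. This stretch consists of the end of one codeword and the beginning of the next, so it covers each position once. On $\mathcal E$ its type is therefore within $O(1/r)$ of a distribution $p_k$ that depends only on the label.

It follows that the joint input distribution at each time $0\le t<(J+1)n$ is within $O(1/r)$ of $P=p_1\times\dots\times p_K$. Apply Lemma \ref{fano} with $V$ constant, and remove the conditioning on $D$ by concavity. We obtain
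\[
JH(U_S|U_{S^c})\le(J+1)\big(I_S(P)+\eta_r\big)+o(1),
\]
where $\eta_r\to0$ as $r\to\infty$. Let $n$, $r$ and $J$ tend to infinity in this order, and use compactness.
\end{proof}

\begin{proof}[Proof of achievability in Theorem \ref{sep}]
We use Frank's separation theorem \cite{Fra}. It says that if $g\le f$ are set functions vanishing at $\emptyset$, with $g$ supermodular and $f$ submodular, then some vector $R$ satisfies $g(S)\le R(S)\le f(S)$ for all $S$. Apply it with $g(S)=H(U_S|U_{S^c})+\eps|S|$ for small $\eps>0$, and with $f$ the right side of \eqref{sepcond}. Then $R\in\CD(W)$, by Theorem \ref{noloss} in case (a) and by Theorem \ref{coding} in case (b).

Compress each component by random binning at a rate between $R_k-\eps/2$ and $R_k$. By the Slepian--Wolf theorem \cite{EK}, the source block is recovered from the bin indices with probability tending to $1$. Since $H(U_k)>0$, the indices of any fixed number of consecutive blocks of a sender are distinct with probability tending to $1$. Fix a binning with both properties.

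The error bound \eqref{ensemble} in the Appendix holds for every fixed choice of distinct messages. It therefore holds for these correlated indices too, and a deterministic channel code is obtained exactly as there.
\end{proof}

\section{Summary}

For any number of senders, the delay systems that never reduce capacity are characterized by Theorem \ref{noloss}. For two senders, those that always reduce it to the union of the pentagons are characterized by Theorem \ref{total}. For random sets of possible delays, the transition occurs when their size is of order $\log n$. Correlated sources admit a single letter solution under total asynchronism and under mild but unbounded asynchronism.

Two questions are not settled here. For three or more senders, Theorem \ref{total} gives a necessary condition and a sufficient one, but no characterization. For correlated sources we do not know whether separation is optimal for every spread delay system.

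\section{Appendix - Achievability in Theorem \ref{coding}}

It suffices to construct an uninformed $L$-block decoder. Simultaneous decoding over a window, with errors classified by the set of wrong blocks, is also used in \cite{EK,CFK}. Below, $c$ denotes positive constants independent of $n$ and of the profile. We repeatedly use the bounded differences inequality \cite{McD}: a function of $O(n)$ independent variables, each of which can change it by $O(1)$, deviates from its mean by a fixed multiple of $n$ with probability at most $2e^{-cn}$.

Senders whose input does not affect $W$ have $R_k=0$ and are deleted. Call sender $k$ \emph{active} if $R_k>0$, and let $4\delta$ be smaller than all active rates. By assumption, there are arbitrarily large $n$ and profiles $p$ for which the set
\[
\mathcal G=\{d:\Gamma(R,p,d)\le\delta\}
\]
has probability at least $1-\delta$ under every $\nu\in\iM_n$.

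\emph{The code.} Fix a small $\tau>0$. Independently for each $k$ and $t\in\Z_n$, make position $t$ a \emph{pilot} of sender $k$ with probability $\tau$. At a pilot, let $p'_{k,t}$ be the point mass at a uniformly chosen letter. Elsewhere let $p'_{k,t}$ be the mixture of $p_{k,t}$ and the uniform distribution with weights $1-\tau$ and $\tau$.

Except with exponentially small probability, each sender has at most $2\tau n$ pilots. For small $\tau$, uniform continuity then gives
\begin{equation}\label{slack}
I_S(p',d)\ge\sum_{k\in S}(R_k-2\delta)\qquad\text{for }d\in\mathcal G\text{ and every set }S\text{ of active senders}.
\end{equation}
An active sender gets $\lfloor e^{nR'_k}\rfloor$ codewords, where $R'_k=R_k-4\delta$. Every other sender gets one codeword. Given the pilots, all symbols are drawn independently according to $p'$.

Choose $L\ge2$ with $(L-1)\delta\ge2\log|\iY|$. Fix $d\in\mathcal G$, and fix the true messages of the blocks $-L,\dots,L$, distinct for each active sender.

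\emph{Finding the delays.} For each candidate $d'$, each input tuple $x$ and each $y$, count the times $0\le t<n$ at which $Y_t=y$ and every sender $k$ has the pilot $x_k$ at position $t+d'_k$ modulo $n$. For $d'=d$ the mean count is
\[
n\tau^KW(y|x)\Big/\prod_k|\iX_k| .
\]
If $d'_k\ne d_k$, the pilot variable at $t+d'_k$ is independent of $Y_t$ and of the other senders' pilots. The mean count then does not depend on $x_k$, whereas $W$ does. So for some $(x,y)$ it differs from the displayed value by at least $cn$.

Each underlying independent variable affects at most two terms of a count. By the bounded differences inequality and a union bound over the $n^K$ candidates, the decoder identifies $d$ except with exponentially small probability. From now on we condition on pilots satisfying \eqref{slack} and analyze the decoder that uses the correct $d$.

\emph{The tests.} A \emph{block} is a pair $(k,j)$ with $k$ active and $|j|\le L$. It occupies the $n$ times starting at $jn-d_k$. Two blocks are adjacent if they share a time. A \emph{cluster} is a connected set $\iP$ of blocks, at least one of which meets $(-n,n)$. Write $R'(\iP)=\sum_{(k,j)\in\iP}R'_k$.

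Let $S_t$ be the set of senders having a block of $\iP$ at time $t$, and let $P_t=\prod_kp'_{k,t+d_k}$. Let $W_t(y|x)$ be the average of $W(y|x)$ over the inputs in $S_t$, drawn according to $P_t$. An assignment of messages to all blocks determines input tuples $x_t$. Put
\[
\imath_\iP=\sum_{-Ln\le t<Ln,\ S_t\ne\emptyset}\log\frac{W(Y_t|x_t)}{W_t(Y_t|x_t)},
\]
with the value $-\infty$ if some numerator vanishes. The decoder looks for an assignment, with distinct messages in the blocks of each sender, such that
\begin{equation}\label{test}
\imath_\iP\ge nR'(\iP)+n\delta/2\qquad\text{for every cluster }\iP .
\end{equation}
It outputs the messages of the blocks $(k,0)$.

\emph{The true assignment passes.} Let $\ell_k$ be the number of blocks of sender $k$ in $\iP$, and put $S^{(i)}=\{k:\ell_k\ge i\}$. For each $t$, sender $k$ belongs to exactly $\ell_k$ of the sets $S_{t+jn}$, $j\in\Z$. Repeatedly replace two incomparable sets by their union and intersection. By submodularity,
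\[
\sum_jI_{S_{t+jn}}(P_t)\ge\sum_iI_{S^{(i)}}(P_t).
\]
Summing over $t\in\Z_n$ and using \eqref{slack}, we get
\[
\sum_{t\in\Z}I_{S_t}(P_t)\ge nR'(\iP)+2n\delta|\iP| .
\]

The mean of $\imath_\iP$ is this sum restricted to $-Ln\le t<Ln$. If the restriction removes any term, then $|\iP|\ge L-1$, and the loss is at most $2n\log|\iY|\le n\delta|\iP|$. So the mean is always at least $nR'(\iP)+n\delta$.

The terms of $\imath_\iP$ are bounded, since all nonzero entries of $p'$ are bounded below. Each codebook symbol occurs in at most $2L+1$ terms, and the number of clusters is bounded. Hence \eqref{test} holds except with exponentially small probability.

\emph{False assignments fail.} Consider an assignment that is wrong in some block $(k,0)$. Call a block \emph{fresh} if its assigned message is none of the $2L+1$ true messages of its sender.

Suppose first that some fresh block meets $(-n,n)$. Let $\iP$ be its connected component among the fresh blocks. Then $\imath_\iP$ depends only on the messages assigned to $\iP$ and to blocks that are not fresh. There are $O(e^{nR'(\iP)})$ possibilities for these.

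For each possibility, the codewords assigned to $\iP$ are independent of each other, of the outputs, and of all other codewords involved. By the definition of $W_t$, we have $\E e^{\imath_\iP}\le1$. Markov's inequality and the union bound show that some possibility satisfies \eqref{test} with probability $O(e^{-n\delta/2})$.

Suppose next that no fresh block meets $(-n,n)$. Then the wrong block $(k,0)$ carries the true message of another block of sender $k$. Take $\iP=\{(k,0)\}$, for which only boundedly many possibilities arise. The assigned codeword is not transmitted during this block. It is thus independent of the outputs in the block and of the other senders' codewords, and the same estimate applies.

\emph{Conclusion.} For large $n$, every $d\in\mathcal G$ and every choice of distinct true messages, we have shown that
\begin{equation}\label{ensemble}
\Pr\{\text{error}\}\le e^{-cn},
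\end{equation}
where the probability includes the choice of the code. Average \eqref{ensemble} over the messages and sum it over the at most $n^K$ delays in $\mathcal G$. This gives a deterministic code for which the probability of an error together with distinct messages tends to $0$, uniformly on $\mathcal G$.

The messages are distinct with probability tending to $1$. The error under every $\nu\in\iM_n$ is therefore at most $\delta+o(1)$. Since $\delta$ is arbitrary, $R$ is achievable. \qed

\end{document}
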